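\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Chaos without Feedback in Higher-order Nonlinear Schr\"{o}dinger Equations for Secured Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher-order nonlinear Schr\"{o}dinger (HNLS) equation for short pulses in optical fibers is proved to have chaotic travelling waves without any control. Tang and Zhen added a time-delay feedback to a reduction of this equation and reported chaos numerically. Leaving the phase of the wave free, we rewrite the uncontrolled equation as a Duffing oscillator coupled with Bloch equations, and reduce it to a Hamiltonian system with two degrees of freedom. A weak plane wave is shown to be a saddle-focus of that system. Transverse homoclinic orbits are constructed through the Rosen--Zener formula and a second-order expansion, and hyperbolic horseshoes with any number of symbols follow. The result is sharp throughout the bright-soliton regime: horseshoes exist if and only if the equation is neither the Hirota nor the Sasa--Satsuma equation.
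\end{abstract}

\maketitle

Optical solitons keep their shape over long distances, which makes them natural carriers of data in fibers~\cite{agrawal}. Irregular signals are of interest too, since a chaotic carrier can conceal a message~\cite{roy}. For ultrashort pulses, one therefore wants to know whether the propagation equation admits chaotic pulse trains by itself, or whether a controller has to be added.

When the third-order dispersion, self-steepening and Raman terms are retained, the envelope $u(x,t)$ obeys the higher-order nonlinear Schr\"{o}dinger (HNLS) equation~\cite{kodama,tang}
\begin{equation}\label{hnls}
u_x-\frac{i}{2}u_{tt}-ig|u|^2u+\frac{L_H}{6}u_{ttt}+SN^2(|u|^2u)_t-\tau_RN^2u(|u|^2)_t=0 .
\end{equation}
Here $x$ is the distance, $t$ is the time, and all the coefficients are real. The Kerr coefficient $g$ equals $N$ in Ref.~\cite{tang}, but may be arbitrary here. We work in the bright-soliton regime
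\begin{equation}\label{bright}
N\neq0,\qquad L_H(3S-2\tau_R)>0 ,
\end{equation}
which is the condition $r_5>0$ met in all the simulations of Ref.~\cite{tang}. Eq.~(\ref{hnls}) is integrable when
\begin{equation}\label{int}
gL_H=SN^2\qquad\text{and}\qquad \tau_R=S\ \ \text{or}\ \ \tau_R=S/2 .
\end{equation}
These are the Hirota~\cite{hirota} and Sasa--Satsuma~\cite{sasa} equations, the only cases with $L_H\neq0$ that pass the Painlev\'{e} test~\cite{painleve}. For other coefficients, exact bright solitons~\cite{potasek} and families of embedded solitons~\cite{yang} are known.

Chaotification is the creation of chaos by a control. For continuous-time systems, Wang, Chen and Yu proposed a time-delay feedback~\cite{wang}, and a rigorous variant was given in Ref.~\cite{zhou}. Tang and Zhen~\cite{tang} applied the method to a travelling-wave reduction of Eq.~(\ref{hnls}) with a real profile. They found the uncontrolled motion periodic, and gave numerical evidence of chaos once the feedback is switched on. For related equations with gain and loss, chaos has been observed numerically~\cite{achilleos} and proved in an averaged system~\cite{otz}.

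We know of no proof of chaos for Eq.~(\ref{hnls}) itself, and failure of the Painlev\'{e} test does not supply one. In this paper we give such a proof with the feedback set to zero, and we determine all the coefficients in regime~(\ref{bright}) for which the conclusion holds.

We detect the splitting of invariant manifolds by perturbation, following Melnikov~\cite{melnikov}. The idea of reading it from a linear scattering problem is also known from saddle-center loops~\cite{ragazzo}. Chaos will then come from Devaney's theorem~\cite{devaney} (see also Ref.~\cite{kepley}), which we use in the following form. \emph{Suppose that an analytic Hamiltonian system with two degrees of freedom has a saddle-focus, i.e., an equilibrium with eigenvalues $\pm\lambda_1\pm i\lambda_2$, where $\lambda_1,\lambda_2>0$. Suppose that its stable and unstable manifolds meet along a homoclinic orbit, transversally within the energy level. Then, for each $n\geq2$, every neighborhood of the closure of that orbit contains a compact hyperbolic set of the level, with a return map conjugate to the full shift on $n$ symbols.}

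Put $\Delta=3S-2\tau_R$ and
\begin{equation}\label{coef}
\nu^2=\frac{4\tau_R}{\Delta},\qquad a=2+\nu^2,\qquad b=2-\frac{\nu^2}{2},\qquad d=\frac{6(SN^2-gL_H)}{L_HN^2\Delta}.
\end{equation}
The number $\nu^2$ may be negative, and we take $\nu$ nonnegative or imaginary. Conditions~(\ref{int}) say that $d=0$ and $\nu\in\{1,2\}$. Substituting
\begin{equation}\label{ansatz}
u=\kappa\sqrt{\frac{L_H}{N^2\Delta}}\;\psi(\xi)\,e^{i(kx+\omega t)},\qquad \xi=\kappa(t-vx),\qquad \kappa>0,
\end{equation}
with a \emph{complex} profile $\psi$ into Eq.~(\ref{hnls}), we obtain
\begin{equation}\label{ode}
\psi'''+p\psi'+a|\psi|^2\psi'+b\psi(|\psi|^2)'+i\mu\left(\psi''+p\psi+2|\psi|^2\psi\right)+i\left(q+c|\psi|^2\right)\psi=0,
\end{equation}
where
\begin{equation}\label{par}
\mu=\frac{3(L_H\omega-1)}{L_H\kappa},\quad
c=\frac{d}{\kappa}-\frac{2b\mu}{3},\quad
p=\frac{6\omega-6v-3L_H\omega^2}{L_H\kappa^2},\quad
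q+\mu p=\frac{6k+3\omega^2-L_H\omega^3}{L_H\kappa^3}.
\end{equation}
For any $\kappa$, the real numbers $\mu$, $p$ and $q$ can thus be prescribed freely through $\omega$, $v$ and $k$.

Eq.~(\ref{ode}) defines a flow on $\mathbb{C}^3$ that commutes with constant phase rotations. We call its quotient by these rotations the \emph{reduced flow}. A \emph{horseshoe} on $n\geq2$ symbols is a compact invariant set of the reduced flow with a return map conjugate to the full $n$-shift. It is called hyperbolic if it is a hyperbolic set within a three-dimensional level of the first integrals.

\medskip\noindent\textbf{Theorem.} \emph{Assume~(\ref{bright}).}

\emph{(i) Suppose that Conditions~(\ref{int}) fail. For every small $R>0$, there are $\kappa,v,k,\omega$ such that the reduced flow has a hyperbolic horseshoe on $n$ symbols for every $n\geq2$. These horseshoes lie as close as we wish to a pulse $|\psi|=\sech\xi+O(R)$ that sits on a plane wave of amplitude $R$. Unless $\nu$ is a positive even integer, $\kappa$ may be prescribed in advance.}

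\emph{(ii) If Conditions~(\ref{int}) hold, there is no horseshoe for any $\kappa,v,k,\omega$.}
\medskip

It is essential that $\psi$ be complex. For a real $\psi$, the imaginary part of Eq.~(\ref{ode}) reads
\[
\mu(\psi''+p\psi+2\psi^3)+(q+c\psi^2)\psi=0 ,
\]
and a real feedback added to the coefficient of $\psi'$ leaves it unchanged. Unless $\mu=q=c=0$, a real profile is therefore constant or solves a Duffing equation. Correspondingly, the coefficients $r_1,r_3,r_4$ derived in Ref.~\cite{tang} are purely imaginary. The simulations there give them nonzero real values, and so do not describe travelling waves of Eq.~(\ref{hnls}).

To prove the Theorem, we introduce
\[
C=X+iY=\psi''+p\psi+2|\psi|^2\psi,\qquad J=\im(\bar\psi\psi').
\]
Since $iJ\psi=|\psi|^2\psi'-\frac12\psi(|\psi|^2)'$, Eq.~(\ref{ode}) is equivalent to
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\psi''=-p\psi-2|\psi|^2\psi+C,\\[1mm]
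C'=-i\mu C-i\left(\nu^2J+q+c|\psi|^2\right)\psi,
\end{array}\right.
\qquad\text{and then}\qquad J'=\im(\bar\psi C).
\end{equation}
For $c=0$, the pair $(J,C)$ obeys Bloch equations driven by the Duffing oscillator $\psi$. Differentiation shows that
\begin{equation}\label{FK}
F=\tfrac12|\psi'|^2+\tfrac p2|\psi|^2+\tfrac12|\psi|^4-\re(\bar\psi C)+\mu J,\qquad
K=|C|^2+2qJ+\nu^2J^2
\end{equation}
are first integrals, $F$ for every $c$ and $K$ for $c=0$. They are counterparts of the known conservation laws of Eq.~(\ref{hnls})~\cite{laurey}. Below we write $[z,w]=\im(\bar zw)$.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix the value of $K$ if $c=0$, or the value of $F$ if $b=\mu=0$. Near the closure of any orbit homoclinic to a plane wave with $C\neq0$, the reduced flow on that level is an analytic Hamiltonian flow with two degrees of freedom.}

\smallskip\noindent\emph{Proof.} Let $c=0$. Let $M$ be the surface $|C|^2+2qj+\nu^2j^2=K$ in the $(C,j)$ space, with the points $C=0=\nu^2j+q$ removed. With $j=J$, those points form a closed invariant set of System~(\ref{sys}), so the closure of our orbit avoids them. Writing $\varphi=\arg C$, we have on $M$
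\[
dX\wedge dY=-(\nu^2j+q)\,dj\wedge d\varphi .
\]
Hence $dj\wedge d\varphi$ extends across $C=0$ to an analytic area form on $M$. Give $\mathbb{C}^2\times M$ the symplectic form $\re(d\bar\psi\wedge d\psi')+dj\wedge d\varphi$, and take as Hamiltonian $F$ with $\mu j$ in place of $\mu J$. Hamilton's equations are the first equation of System~(\ref{sys}) together with
\[
j'=\im(\bar\psi C),\qquad \varphi'=-\mu-(\nu^2j+q)\re(\bar\psi C)/|C|^2 ,
\]
which give $C'=-i\mu C-i(\nu^2j+q)\psi$. The phase rotation is generated by $J-j$, and on the level $J-j=0$ we recover System~(\ref{sys}). The rotation acts freely off the origin, so symplectic reduction~\cite{mw} proves the claim.

Now let $b=\mu=0$, so that $a=6$. On tangent vectors $z=(z_0,z_1,z_2)$ and $w=(w_0,w_1,w_2)$ at $(\psi,\psi',\psi'')$, define
\[
\varpi(z,w)=[z_0,w_2]+[z_2,w_0]-[z_1,w_1]+(p+6|\psi|^2)[z_0,w_0].
\]
This form is closed, nondegenerate and phase invariant. Its contraction with the vector field of Eq.~(\ref{ode}) is $dH$, where
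\begin{equation}\label{H}
H=[\psi',\psi'']+\tfrac q2|\psi|^2+\tfrac c4|\psi|^4 .
\end{equation}
Its contraction with $(i\psi,i\psi',i\psi'')$ is $dF$. Symplectic reduction applies again. \hfill$\square$
\medskip

For Part~(i), we take $p=-1$, $q=q_0R^2$ and $c=c_0R$, with
\begin{equation}\label{choice}
\begin{array}{llll}
\mu=3d/(2b\kappa), & c_0=0, & q_0=|b|/2, & \text{if } b\neq0,\\[1mm]
\mu=0,\ \ \kappa=|d|/R,\quad & c_0=\operatorname{sgn}d,\quad & q_0=1,\quad & \text{if } b=0 .
\end{array}
\end{equation}
Both choices agree with Expressions~(\ref{par}). In the second one, $d\neq0$ because Conditions~(\ref{int}) fail. System~(\ref{sys}) has the plane waves
\begin{equation}\label{pw}
\psi=-Re^{i(\theta+\Omega\xi)},\qquad C=-(1+\Omega^2-2R^2)\psi,\qquad J=\Omega R^2,
\end{equation}
provided that
\[
(\Omega+\mu)(1+\Omega^2-2R^2)=q+(\nu^2\Omega+c)R^2 .
\]
The implicit function theorem gives a smooth root $\Omega=-\mu+O(R^2)$, and $\Omega=q_0R^2+O(R^3)$ when $\mu=0$. All the phases $\theta$ correspond to one equilibrium point $\mathbf{z}_R$ of the reduced flow.

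\medskip\noindent\textbf{Lemma 2.} \emph{For small $R>0$, the point $\mathbf{z}_R$ is a saddle-focus of the Hamiltonian flow in Lemma~1.}

\smallskip\noindent\emph{Proof.} Linearize in the frame rotating with $e^{i\Omega\xi}$. At $R=0$, the eigenvalues are $0,0$ and $\pm1\pm i\mu$. For $R>0$, the phase direction is a null vector, and the differential of the fixed integral is a nonzero left null vector that annihilates it. The reduction thus removes two zero eigenvalues and leaves the four near $\pm1\pm i\mu$. This settles the case $\mu\neq0$.

For $\mu=0$, put $\psi=(R+\eta)e^{i\Omega\xi}$ and $\chi=1+3\Omega^2-aR^2$. The linearization of Eq.~(\ref{ode}) is
\[
\eta'''+3i\Omega\eta''-\chi\eta'+2bR^2\re\eta'+2i(a\Omega+c)R^2\re\eta=0 .
\]
Its nonzero eigenvalues $\lambda$ satisfy, with $\Lambda=\lambda^2-\chi$,
\[
\Lambda^2+(2bR^2+9\Omega^2)\Lambda+9\Omega^2\chi+6\Omega(a\Omega+c)R^2=0 .
\]
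The discriminant is $4(b^2-9q_0^2)R^4+O(R^5)$, which is negative by~(\ref{choice}). So $\lambda^2$ is not real. \hfill$\square$
\medskip

Next we follow the unstable manifold of $\mathbf{z}_R$ up to the peak of the pulse. In the rotating frame, the solutions that approach Wave~(\ref{pw}) like $O(e^{\xi/2})$ as $\xi\to-\infty$ form its two-dimensional strong unstable manifold. By the invariant manifold theorem~\cite{sstc}, they depend smoothly on $(R,\theta,\mu)$, including at $R=0$. Their differences from the plane wave keep the bound $O(e^{\xi/2})$ when differentiated with respect to these parameters.

At $R=0$, the nonzero such solutions are $\psi=e^{i\vartheta}\psi_0(\xi-\xi_0)$, $C=0$, where $\psi_0=\sech\xi$. Since $\psi_0(0)=1$ and $\psi_0''(0)=-1$, the conditions
\begin{equation}\label{sec}
\im\psi(0)=0,\qquad \re\psi'(0)=0
\end{equation}
fix $\vartheta$ and $\xi_0$ nondegenerately. For small $R$, we therefore obtain a solution on $\xi\leq0$ that satisfies Conditions~(\ref{sec}), is smooth in $(R,\theta,\mu)$, and equals $\psi_0$ at $R=0$.

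\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that, for some $\theta$, the values of this solution at $\xi=0$ satisfy}
\begin{equation}\label{T}
Y=0,\qquad \partial_\theta Y\neq0,\qquad (\partial_\theta J,\partial_\theta X)\neq(0,0).
\end{equation}
\emph{Then $\mathbf{z}_R$ has a homoclinic orbit that is transverse within its energy level, and $|\psi|=\sech\xi+O(R)$ along it.}

\smallskip\noindent\emph{Proof.} Near $\psi=1$, Conditions~(\ref{sec}) define a cross-section $\Sigma$ of the reduced flow, with coordinates $(\psi,J,X,Y)$. As $\theta$ varies, our solutions trace a curve in $\Sigma$ that lies in the unstable manifold. System~(\ref{sys}) is invariant under $\psi(\xi)\mapsto\bar\psi(-\xi)$. This symmetry fixes $\mathbf{z}_R$ and acts on $\Sigma$ by $Y\mapsto-Y$, so the mirror image of the curve lies in the stable manifold.

The two curves meet where $Y=0$, which gives an orbit with even $|\psi|$ and hence the stated estimate. Their tangents there are $(\partial_\theta\psi,\partial_\theta J,\partial_\theta X,\pm\partial_\theta Y)$, and these are independent by Conditions~(\ref{T}). Together with the flow direction, they span the tangent space of the three-dimensional energy level. \hfill$\square$
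\medskip

By Lemmas~1--3 and Devaney's theorem, Part~(i) will follow once Conditions~(\ref{T}) are verified. We expand
\[
\psi=\psi_0+R(U+iV)+O(R^2),\qquad
(J,X,Y)=R(J_1,X_1,Y_1)+R^2(J_2,X_2,Y_2)+O(R^3).
\]
By smoothness, the expansions may be differentiated in $\theta$. The first order of System~(\ref{sys}) is
\begin{equation}\label{first}
J_1'=\psi_0Y_1,\qquad X_1'=\mu Y_1,\qquad Y_1'=-\mu X_1-\nu^2\psi_0J_1-c_0\psi_0^3,
\end{equation}
with $J_1\to0$ and $e^{i\mu\xi}(X_1+iY_1)\to(1+\mu^2)e^{i\theta}$ as $\xi\to-\infty$. We shall also use the variable $s=2\arctan e^{\xi}$, for which $ds=\psi_0\,d\xi$, $\psi_0=\sin s$, and $\xi=0$ corresponds to $s=\pi/2$. The four cases below cover all the coefficients that violate Conditions~(\ref{int}).

\medskip\noindent\emph{Case 1: $\nu$ is not a positive even integer, and $d\neq0$ if $\nu$ is an odd integer.}
Here $b\neq0$, $c_0=0$, and $\kappa$ is arbitrary. System~(\ref{first}) is linear and homogeneous, and it conserves the bilinear form
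\[
\langle w,\tilde w\rangle=\nu^2J\tilde J+X\tilde X+Y\tilde Y,\qquad w=(J,X,Y).
\]
As $\psi_0$ is integrable, the limits of $J$ and $e^{i\mu\xi}(X+iY)$ at $-\infty$ exist and determine a solution. Write
\[
J(-\infty)=\ell_JJ(0)+\ell_XX(0)+\ell_YY(0).
\]
Then $(J_1,X_1,Y_1)(0)$ runs with $\theta$ over a nondegenerate ellipse, centered at the origin, in the plane $\ker\ell$.

To find $\ell$, we use the Rosen--Zener formula~\cite{rz}. It states that, for real $\nu$ and $\mu$, the solution of
\[
iA_1'=\tfrac\nu2\psi_0e^{i\mu\xi}A_2,\qquad iA_2'=\tfrac\nu2\psi_0e^{-i\mu\xi}A_1,\qquad (A_1,A_2)(-\infty)=(1,0),
\]
satisfies
\begin{equation}\label{RZ}
|A_2(+\infty)|^2=\Pi=\sin^2\frac{\pi\nu}{2}\,\sech^2\frac{\pi\mu}{2}.
\end{equation}
Set $h_J=|A_1|^2-|A_2|^2$ and $h_X+ih_Y=-2\nu A_1\bar A_2e^{-i\mu\xi}$. Then $h$ is the solution of System~(\ref{first}) with $h(-\infty)=(1,0,0)$, and $h_J(+\infty)=1-2\Pi$. Both sides of this last identity are entire functions of $\nu^2$, the left one through its Volterra series. It therefore holds for negative $\nu^2$ as well.

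Let $\nu\neq0$. From $\langle h,w\rangle=\nu^2J(-\infty)$, we get $h(0)=(\ell_J,\nu^2\ell_X,\nu^2\ell_Y)$. The reflected solution $\tilde h(\xi)=(h_J,h_X,-h_Y)(-\xi)$ tends to $(1,0,0)$ at $+\infty$. Evaluating $\langle h,\tilde h\rangle$ at $+\infty$ and at $0$, and using $\langle h,h\rangle=\nu^2$, we find $\nu^2(1-2\Pi)=\nu^2-2h_Y(0)^2$. Hence
\begin{equation}\label{ell}
\ell_Y^2=\Pi/\nu^2,\qquad \ell_J^2+\nu^2\ell_X^2=1-\Pi .
\end{equation}
These relations extend to $\nu=0$ by continuity.

In the present case, $\Pi/\nu^2\neq0$. Also $\Pi\neq1$, since $\Pi=1$ requires an odd $\nu$ and $\mu=0$. Thus $\ell_Y\neq0$ and $(\ell_J,\ell_X)\neq(0,0)$. The second fact shows that the ellipse does not lie in the plane $Y=0$, so $Y_1(0)$ has a simple zero in $\theta$. The first shows that the tangent of the ellipse there is not parallel to the $Y$ axis. Conditions~(\ref{T}) thus hold for the leading term. After division by $R$, they persist for small $R>0$.

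\medskip\noindent\emph{Case 2: $\nu\geq3$ is an integer and $d=0$.}
Now $\mu=c=0$, $q_0=(\nu^2-4)/4$, and $\kappa$ is again arbitrary. The first order is degenerate, so we go to the second. With $f=\sin(\nu s)/\nu$, System~(\ref{first}) gives
\[
J_1=f\sin\theta,\qquad X_1=\cos\theta,\qquad Y_1=\sin\theta\cos\nu s .
\]
The function $U$ solves $U''-U+6\psi_0^2U=\cos\theta$, with $U(-\infty)=-\cos\theta$ and $U'(0)=0$. The function $V$ solves $\psi_0V'-\psi_0'V=J_1$, with $V(0)=0$. These problems have the unique solutions
\[
U=(2\psi_0^2-1)\cos\theta,\qquad V=\psi_0G\sin\theta,\qquad G=-\int_\xi^0\frac{f}{\psi_0^2}\,d\xi .
\]
The second order of System~(\ref{sys}) is
\[
J_2'=\psi_0Y_2+UY_1-VX_1,\qquad Y_2'=-(\nu^2J_2+q_0)\psi_0-\nu^2J_1U .
\]
Both $J_2$ and $Y_2$ vanish at $-\infty$, because Wave~(\ref{pw}) has no term of order $R^2$. Using $f'=\psi_0\cos\nu s$, we find that $W=J_2\cos\nu s-Y_2f$ satisfies
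\[
W'=\left(2\psi_0^2-1-Gf'\right)\sin\theta\cos\theta+q_0\psi_0f .
\]
As $\xi\to-\infty$, we have $f/\psi_0\to1$ and $\psi_0G\to-1$, so that $Gf\to-1$. Integrating $Gf'$ by parts, with $G(0)=0$ and $\int_{-\infty}^0\psi_0^2\,d\xi=1$, we obtain
\begin{equation}\label{W}
W(0)=-\frac E2\sin2\theta+\frac{q_0}{\nu^2}\left(1-\cos\frac{\pi\nu}{2}\right),\qquad
E=\int_0^{\pi/2}\left(1-\frac{\sin^2\nu s}{\nu^2\sin^2s}\right)\frac{ds}{\sin s}-1 .
\end{equation}
To bound $E$, we use Fej\'{e}r's identity and an elementary integral,
\[
\nu^2-\frac{\sin^2\nu s}{\sin^2s}=4\sum_{j=1}^{\nu-1}(\nu-j)\sin^2js,\qquad
\int_0^{\pi/2}\frac{\sin^2js}{\sin s}\,ds=\sum_{l=1}^{j}\frac1{2l-1}\geq1 .
\]
They yield
\begin{equation}\label{E}
E\geq\frac{2(\nu-1)}{\nu}-1=\frac{\nu-2}{\nu}>0 .
\end{equation}

If $\nu$ is even, then at $\xi=0$
\[
Y=\pm R\sin\theta+O(R^2),\qquad J=\pm R^2W(0)+O(R^3).
\]
So $Y$ has a simple zero at some $\theta=O(R)$. There $\partial_\theta J=\mp ER^2+O(R^3)\neq0$.

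If $\nu$ is odd, then at $\xi=0$
\[
Y=\mp\nu R^2\left(\frac{q_0}{\nu^2}-\frac E2\sin2\theta\right)+O(R^3),\qquad
(J,X)=R\left(\pm\frac{\sin\theta}{\nu},\cos\theta\right)+O(R^2).
\]
By Inequality~(\ref{E}),
\[
0<\frac{q_0}{\nu^2}=\frac{\nu+2}{2\nu}\cdot\frac{\nu-2}{2\nu}<\frac E2 ,
\]
so $Y$ has a simple zero. Moreover, $(\partial_\theta J,\partial_\theta X)$ never vanishes. Conditions~(\ref{T}) hold for either parity.

As a check, Expression~(\ref{W}) gives $E=0$ at $\nu=2$, and the splitting disappears. At $\nu=1$, it gives $E=-1$, so simple zeros need $|q_0|<1/2$, whereas the discriminant in Lemma~2 is negative to leading order for $|q_0|>1/2$. The construction thus stops exactly at the two integrable equations.

\medskip\noindent\emph{Case 3: $\nu\geq4$ is even and $d\neq0$.}
Fix a small $R$ for which Case~2 works at $\mu=0$. Conditions~(\ref{T}) and the saddle-focus property are open in $\mu$. They therefore hold at $\mu=3d/(2b\kappa)$ for all large $\kappa$.

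\medskip\noindent\emph{Case 4: $\nu=2$ and $d\neq0$.}
Here $b=\mu=0$ and $c_0=\pm1$. System~(\ref{first}) gives $X_1=\cos\theta$, $Y_1=dJ_1/ds$ and $d^2J_1/ds^2+4J_1=-c_0\sin^2s$. With the data at $s=0$,
\[
J_1=\tfrac12\sin\theta\sin2s+\tfrac{c_0}{8}\left(\cos2s-1+s\sin2s\right).
\]
Hence $Y_1=-\sin\theta-c_0\pi/8$ at $\xi=0$. Since $0<\pi/8<1$, this function has a simple zero in $\theta$, at which $\partial_\theta X_1=c_0\pi/8\neq0$. Conditions~(\ref{T}) follow for small $R$, and Part~(i) is proved.
\medskip

We turn to Part~(ii), where $d=0$. Changing the carrier frequency $\omega$ only multiplies $\psi$ by a linear phase, which gives a conjugate reduced flow. We may therefore take $\mu=c=0$, with $p$ and $q$ arbitrary. Put
\[
m=|\psi|^2,\qquad \bar\psi\psi'=\rho+iJ,\qquad \bar\psi C=\zeta_1+i\zeta_2 .
\]
By Eq.~(\ref{ode}), the function $H$ in~(\ref{H}) obeys $H'=bm'J$. For $\nu=2$, we thus have a third integral $I=H$. For $\nu=1$, where $b=3/2$, let
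\[
Q=\psi'^2+p\psi^2+m\psi^2-2\psi C .
\]
System~(\ref{sys}) gives $Q'=2iq\psi^2$, and direct substitution gives
\[
\bar\psi^2Q=2(mF-J^2)+2i(\rho J-m\zeta_2).
\]
Since $m'=2\rho$ and $J'=\zeta_2$, it follows that $(|Q|^2)'=4q(m'J-2mJ')$. So $I=|Q|^2+8q(mJ-H)$ is a third integral.

We claim that every joint level $\mathcal{V}$ of $F$, $K$ and $I$ has dimension at most two, modulo the phase. Fix $m>0$ and $J$. The values of $F$ and $K$ then impose
\[
\zeta_1=\frac{\rho^2}{2m}+\text{const},\qquad \zeta_2^2=\text{const}-\zeta_1^2 .
\]
Every irreducible component of this complex curve is unbounded, and at infinity $\zeta_2\sim\pm i\rho^2/(2m)$. There
\[
H=\frac{\rho\zeta_2-J\zeta_1}{m}+\text{const}\sim\pm\frac{i\rho^3}{2m^2},\qquad\text{and, for }\nu=1,\qquad |Q|^2\sim-\frac{\rho^4}{m^2},
\]
where $|Q|^2$ is continued as a polynomial in $(\rho,\zeta_2)$. Thus $I$ is nonconstant on each component, and $\mathcal{V}$ has finitely many points over each $(m,J)$. Where $m=0$, the values of $F$ and $K$ fix $|\psi'|$ and $|C|$, which leaves at most one dimension. The claim follows.

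Suppose now that a horseshoe exists. It has a dense orbit, so it lies in a single level $\mathcal{V}$. Let $\mathcal{V}_0$ be the set of points at which $\mathcal{V}$ is not an analytic surface. This set is closed and invariant. By semialgebraic stratification~\cite{bcr}, it is contained in finitely many points and arcs, so it cannot contain the uncountably many orbits of the horseshoe. The sequences whose orbits lie in $\mathcal{V}_0$ therefore omit some finite word.

The sequences in which that word recurs with gaps below a fixed large bound give a compact invariant set of positive entropy. This set lies in the surface $\mathcal{V}\setminus\mathcal{V}_0$. Cutting off the vector field outside a neighborhood of the set, we get a flow of positive entropy on a compact surface. But every continuous flow on a compact surface has zero topological entropy~\cite{young}. This contradiction proves Part~(ii). \hfill$\square$
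\medskip

The chaos in Part~(i) is visible in the intensity, which is what a detector records. With $p=-1$, System~(\ref{sys}) and the integral $F$ give
\[
3J^2+2\mu mJ=m\left(m''+2F-m+3m^2\right)-\tfrac34m'^2 .
\]
On a horseshoe, $F$ is constant, so a given intensity $m(\xi)$ allows at most two analytic functions $J(\xi)$. The pair $(m,J)$ determines $\psi$ up to a constant phase. Hence each bi-infinite message in $n$ letters is carried by a bounded exact solution of Eq.~(\ref{hnls}), and at most two messages share an intensity profile.

In this paper, we have studied the travelling waves of the uncontrolled HNLS equation [i.e., Eq.~(\ref{hnls})] in the bright-soliton regime. We have not treated $L_H(3S-2\tau_R)\leq0$ or a dissipative Raman term, and we make no claim about the stability of the waves or the cryptographic strength of the coding. Our conclusions are as follows:

$\bullet$ The complex travelling waves obey a Duffing--Bloch system [i.e., System~(\ref{sys})]. For the parameters in~(\ref{choice}), it reduces to a Hamiltonian system with two degrees of freedom, in which a weak plane wave is a saddle-focus.

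$\bullet$ Unless Eq.~(\ref{hnls}) is the Hirota or Sasa--Satsuma equation, this saddle-focus has a transverse homoclinic orbit. The splitting is governed by Expression~(\ref{RZ}) in general, and by Expression~(\ref{W}) in the degenerate Case~2.

$\bullet$ Consequently, Eq.~(\ref{hnls}) has chaotic soliton trains with no feedback and no delay. They form hyperbolic horseshoes on any number of symbols, so the reduced flow has positive topological entropy there and each of these orbits has a positive Lyapunov exponent.

$\bullet$ The Hirota and Sasa--Satsuma equations have no such horseshoes. For them, an arbitrarily small constant change of the Kerr coefficient makes $d\neq0$, and so already achieves chaotification.

\end{document}
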